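\documentclass[11pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{cite}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathscr H}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sprod}[2]{\langle #1, #2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{\textbf{A short proof of the Griesemer--Ku{\ss}maul criterion\\ for essential self-adjointness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and Ku{\ss}maul showed that an operator $H\ge 1$ is essentially self-adjoint if the vectors in $\ker H^*$ lie locally in a form domain and if, in these vectors, the expectations of the double commutators of $H$ with the cutoff operators become small. We give a shorter proof of their theorem in its full generality. A vector in $\ker H^*$ is split into a local part and a tail, and only the local part is approximated. The tail has zero expectation for the double commutator, and the theorem reduces to one algebraic identity and continuity. As a by-product, the expectations need only remain bounded along a subsequence.
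\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a symmetric operator $H\ge 1$ with dense domain $\DD$ in a complex Hilbert space $\HH$. We write $q$ for the closure of its form, $Q(H)$ for the domain of $q$, and $\|f\|_H=q(f,f)^{1/2}$. To prove that $H$ is essentially self-adjoint one has to show that $\ker H^*=\{0\}$. Griesemer and Ku{\ss}maul \cite{GK} recently found an abstract criterion for this in terms of cutoff operators, and they applied it to Schr\"odinger operators, pseudo-relativistic operators and Pauli--Fierz Hamiltonians. The purpose of this note is to simplify the proof of their criterion, which is Theorem~\ref{thm:main} below.

The idea is seen most easily in the following special case, Theorem 1.1 of \cite{GK}. It concerns bounded operators $\chi_n$, $n\in\N$, such that:
\begin{itemize}
\item[(a)] $0\le\chi_n\le1$, $\chi_k\chi_n=\chi_n$ whenever $k\ge 2n$, and $\chi_n\to1$ strongly.
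\item[(b)] Each $\chi_n$ maps $\DD$ into itself and is bounded there for the norm $\|\cdot\|_H$.
\item[(c)] $\chi_nu\in Q(H)$ for all $u\in\ker H^*$ and all $n$.
\item[(d)] Each $[\chi_n,[\chi_n,H]]$ extends from $\DD$ to a bounded operator $C_n$, and every $u\in\ker H^*$ satisfies $\liminf_{n\to\infty}|\sprod{u}{C_nu}|=0$.
\end{itemize}

\begin{theorem}[Griesemer--Ku{\ss}maul]\label{thm:simple}
Under these four conditions the closure of $H$ is self-adjoint.
\end{theorem}

Since $\|\chi_nu\|_H\ge\|\chi_nu\|\to\|u\|$, all that has to be proved is the localization formula
\begin{equation}\label{eq:loc}
   \sprod{u}{C_nu}=-2\|\chi_nu\|_H^2\qquad(u\in\ker H^*).
\end{equation}
Formally it is obtained by expanding the double commutator. The difficulty is that $u$ is not known to lie in $Q(H)$, nor $\chi_n^2u$ in the domain of $\overline H$, so that the term $\sprod{u}{H\chi_n^2u}$ has no meaning. We write $u=v+w$ with $v=\chi_{2n}u\in Q(H)$ and $\chi_nw=0$. We then replace $v$ by a vector $\eta\in\DD$ and \emph{keep the tail $w$ as it is}. Each term of $C_n$ has a factor $\chi_n$ at one of its ends, so $\sprod{w}{C_nw}=0$. Expanding the remaining terms and using $H^*u=0$ gives
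\[
   \sprod{\eta+w}{C_n(\eta+w)}=2\Rea\, q(\eta-v,\chi_n^2\eta)-2\|\chi_n\eta\|_H^2 .
\]
As $\eta\to v$ in $Q(H)$, this becomes \eqref{eq:loc}. The same computation works for unbounded $C_n$.

The proof in \cite{GK} approximates the whole vector $u$. It first constructs a diagonal sequence $u_k\in\DD$ such that $\chi_nu_k\to\chi_nu$ in form norm for all $n$ simultaneously \cite[Lemma 2.2]{GK}. Since $u_k-u$ has no global form bound, a further argument is then needed for the convergence of $\sprod{u_k}{H\chi_n^2u_k}$. It uses the commutator identity a second time and treats three error terms \cite[Lemma 2.3]{GK}. Keeping the tail fixed removes both steps. Our error $\eta-v$ tends to zero in $Q(H)$, and the only error term vanishes by continuity of $q$.

Deriving essential self-adjointness from a formula like \eqref{eq:loc} is the method of Wienholtz \cite{Wien}, developed further in \cite{SH,Simader,Shubin}. The abstract setting and the abstract form of \eqref{eq:loc} are due to \cite{GK}. So is the observation that $(1-\chi_{2n})C_n=(1-\chi_{2n})H\chi_n^2$ on $\DD$, which serves there to estimate an error term and here to compute the cross term. For projections $P$ with range in $\DD$, the splitting of a deficiency vector into $Pu$ and $(1-P)u$ underlies J{\o}rgensen's criteria in terms of the off-diagonal blocks $(1-P)HP$, see \cite{Jor78} and \cite[Section II]{Jor00}. Our argument may be viewed as a version of this splitting for cutoffs that need not be projections and need not map into the operator domain.

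Section~\ref{sec:abstract} contains the general theorem, its complete proof, and a corollary. The two textbook facts that we use are stated in the appendix.

\section{The abstract argument}\label{sec:abstract}

We keep the notation $H$, $\DD$, $q$ and $\|\cdot\|_H$. In addition, $H_0$ is a self-adjoint operator having $\DD$ as a form core, and $\|f\|_{H_0}=\|H_0^{1/2}f\|$ is the norm of its form domain $Q(H_0)$. As in \cite{GK}, both operators are semi-bounded and have been shifted so that $H,H_0\ge1$. The hypotheses on the bounded operators $\chi_n$ are those of \cite[Section 2]{GK}, with the form bounds written as norm inequalities. They are required for every $n\in\N$, with some constant $c_n>0$.
\begin{itemize}
\item[(a)] $0\le\chi_n\le1$, $\chi_{2k}\chi_n=\chi_n$ whenever $k\ge n$, and $\chi_n\to1$ strongly.
\item[(b)] $\chi_n\DD\subset\DD$ and
\begin{equation}\label{eq:00}
   \|\chi_n\eta\|_{H_0}\le c_n\|\eta\|_{H_0}\qquad(\eta\in\DD).
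\end{equation}
\item[(c)] For all $\eta\in\DD$,
\begin{align}
   \|\chi_n\eta\|_{H}&\le c_n\|\eta\|_{H_0},\label{eq:H0}\\
   \|C_n\eta\|&\le c_n\big(\|\chi_{2n}\eta\|_{H_0}+\|\eta\|\big).\label{eq:C}
\end{align}
\item[(d)] Every $u\in\ker H^*$ satisfies $\chi_nu\in Q(H_0)$ and
\begin{equation}\label{eq:liminf}
   \liminf_{n\to\infty}|\sprod{u}{C_nu}|=0.
\end{equation}
\end{itemize}
Here $C_n$ is the closure of the symmetric operator
\begin{equation}\label{eq:expand}
   [\chi_n,[\chi_n,H]]=\chi_n^2H-2\chi_nH\chi_n+H\chi_n^2\qquad\text{on }\DD.
\end{equation}
That $u\in D(C_n)$ in \eqref{eq:liminf} is part of Lemma~\ref{lem:main}.

\begin{theorem}[Griesemer--Ku{\ss}maul]\label{thm:main}
Hypotheses (a)--(d) of this section imply that $H$ is essentially self-adjoint on $\DD$.
\end{theorem}

\noindent
\emph{Remarks.}
\begin{enumerate}
\item This is Theorem 2.1 of \cite{GK}. Separability of $\HH$, which is assumed there, plays no role.
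\item Theorem~\ref{thm:simple} follows by taking for $H_0$ the Friedrichs extension of $H$, so that the two form norms coincide.
\end{enumerate}

\begin{proof}
Let $u\in\ker H^*$. By $H\ge 1$ and Lemma~\ref{lem:main} below, $2\|\chi_nu\|^2\le|\sprod{u}{C_nu}|$ for all $n$. Since $\chi_nu\to u$, \eqref{eq:liminf} forces $u=0$, and Lemma~\ref{lem:standard}~(ii) applies.
\end{proof}

\begin{lemma}\label{lem:main}
Assume (a)--(c), fix $n\in\N$, and let $u\in\ker H^*$ with $\chi_{8n}u\in Q(H_0)$. Then $u\in D(C_n)$, $\chi_nu\in Q(H)$, and
\[
   \sprod{u}{C_nu}=-2\|\chi_nu\|_H^2 .
\]
\end{lemma}

\begin{proof}
Write $\chi=\chi_n$, $C=C_n$, and
\[
   u=v+w,\qquad v=\chi_{4n}u,\qquad w=(1-\chi_{4n})u .
\]
Taking adjoints in (a) shows that $\chi$ and $\chi_{2n}$ vanish on the range of $1-\chi_{4n}$. In particular $\chi w=0$ and $\chi v=\chi u$.

\medskip\noindent
\underline{\emph{Step 1}}. \emph{The tail.}
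For $f$ in the subspace $(1-\chi_{4n})\DD$ of $\DD$ we have $\|Cf\|\le c_n\|f\|$ by \eqref{eq:C}, and $\sprod{f}{Cf}=0$ by \eqref{eq:expand}. Since $w$ lies in the closure of this subspace and $C$ is closed, $w\in D(C)$ and $\sprod{w}{Cw}=0$.

\medskip\noindent
\underline{\emph{Step 2}}. \emph{The identity.}
Let $\eta\in\DD$. From \eqref{eq:expand}, $\chi w=0$ and $v+w\perp H\DD$ we get
\begin{align*}
   \sprod{\eta}{C\eta}&=2\Rea\sprod{\eta}{H\chi^2\eta}-2\|\chi\eta\|_H^2,\\
   \sprod{w}{C\eta}&=\sprod{w}{H\chi^2\eta}=-\sprod{v}{H\chi^2\eta}.
\end{align*}
As $C$ is symmetric and $\sprod{w}{Cw}=0$, it follows that
\begin{equation}\label{eq:key}
   \sprod{\eta+w}{C(\eta+w)}=2\Rea\sprod{\eta-v}{H\chi^2\eta}-2\|\chi\eta\|_H^2 .
\end{equation}

\medskip\noindent
\underline{\emph{Step 3}}. \emph{The limit $\eta\to v$.}
Choose $\xi_k\in\DD$ with $\xi_k\to\chi_{8n}u$ in $Q(H_0)$, and put $\eta_k=\chi_{4n}\xi_k$. Then $\eta_k\to\chi_{4n}\chi_{8n}u=v$ in $\HH$. By \eqref{eq:00}, the sequences $\eta_k$, $\chi\eta_k$, $\chi_{2n}\eta_k$ are Cauchy in $Q(H_0)$, like $\xi_k$. Hence $\eta_k$, $\chi\eta_k$, $\chi^2\eta_k$ are Cauchy in $Q(H)$ by \eqref{eq:H0}, and $C\eta_k$ is Cauchy in $\HH$ by \eqref{eq:C}. Since $q$ and $C$ are closed, the limits are $v,\chi v,\chi^2v\in Q(H)$ and $Cv$, where $v\in D(C)$. Thus $u=v+w\in D(C)$, and
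\[
   \sprod{\eta_k-v}{H\chi^2\eta_k}=q(\eta_k-v,\chi^2\eta_k)\to0 .
\]
So \eqref{eq:key} with $\eta=\eta_k$ yields $\sprod{u}{Cu}=-2\|\chi v\|_H^2=-2\|\chi u\|_H^2$ in the limit.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. If the form norm in Lemma~\ref{lem:main} is retained rather than estimated from below, one obtains slightly more. A boundedness criterion of the same type, for projections with range in $\DD$, is \cite[Corollary II.3]{Jor00}.

\begin{corollary}\label{cor:bounded}
Theorem~\ref{thm:main} remains true if \eqref{eq:liminf} is weakened to
\[
   \liminf_{n\to\infty}|\sprod{u}{C_nu}|<\infty .
\]
\end{corollary}

\begin{proof}
Let $u\in\ker H^*$. By Lemma~\ref{lem:main}, $(\chi_nu)$ has a subsequence that is bounded in the Hilbert space $Q(H)$, and hence one that converges weakly there. Since $\chi_nu\to u$ in $\HH$, the weak limit is $u$, so $u\in Q(H)$. We conclude with the classical argument for $Q(H)\cap\ker H^*=\{0\}$, cf.\ \cite{AS}: we have $q(u,\eta)=\sprod{u}{H\eta}=0$ for all $\eta$ in the dense subspace $\DD$ of $Q(H)$, and therefore $u=0$.
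\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:standard}
Let $H\ge1$ be a symmetric operator with dense domain $\DD\subset\HH$.
\begin{enumerate}
\item[(i)] The form $\sprod{\xi}{H\eta}$ on $\DD$ is closable. Its closure $q$ makes $Q(H)\subset\HH$ a Hilbert space in which $\DD$ is dense. For $f\in Q(H)$ and $\eta\in\DD$ one has $\|f\|\le\|f\|_H$ and $q(f,\eta)=\sprod{f}{H\eta}$.
\item[(ii)] $H$ is essentially self-adjoint if and only if $\ker H^*=\{0\}$.
\end{enumerate}
\end{lemma}

\noindent
These are Theorems X.23 and X.26 of \cite{RS}. The last two relations in (i) extend from $f\in\DD$ by continuity.

\end{document}
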